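\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\PV}{\mathrm{P}\!\!}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bfe}{\mathbf{e}}

\begin{document}

\title{Outrunning the Tensor Cone: An exact Isaacson formula for gravitational memory from radiation of any speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Isaacson approach gives a simple formula for gravitational memory in general relativity and massless Horndeski theory. For radiation that is faster than the tensor waves the formula becomes singular, which has led to the conjecture that superluminal Einstein-\AE ther gravity is excluded. Here, we solve the Isaacson back-reaction equation exactly, at finite distance and for radiation of arbitrary speed and dispersion. The singularity leaves only a time-independent logarithm of the distance. The observable tensor signal obeys a sharp bound that is independent of the speed, and consists of a finite memory step and a Cherenkov term that starts before the tensor waves arrive. The argument for the exclusion therefore does not hold. The same method gives the non-linear scalar memory of Einstein-\AE ther gravity, part of which falls off as $\ln r/r$.
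\end{abstract}

\section{Displacement Memory in Metric Theories with Several Speeds}

A metric theory of gravity couples matter to a single metric, but it may radiate through many \textit{degrees of freedom} (dofs), and these need not share a speed. Massive fields lag behind the tensor waves, while in theories with a preferred frame the additional waves can run ahead of them. In all cases the separation of two nearby test masses obeys $\ddot s_i=-R_{0i0j}s_j$. For perturbations of flat space~\cite{FH}
\begin{equation}\label{eq:tidal}
R_{0i0j}=-\tfrac12\ddot h^{\rm TT}_{ij}+\partial_{(i}X_{j)}+Z\,\delta_{ij}\,,
\end{equation}
where $h^{\rm TT}_{ij}$ is the gauge-invariant, divergence-free and traceless part of the metric, and $X_j$ and $Z$ collect the vector and scalar potentials. Let $\bn=\mathbf x/r$ and $\bmm=(\bfe_\theta+i\bfe_\phi)/\sqrt2$. Contracting Eq.~\eqref{eq:tidal} with $\bar m^i\bar m^j$ removes $Z$ and turns $\partial_i$ into an angular derivative divided by $r$. If the potentials and their angular derivatives decay at infinity, the two tensor polarizations are thus governed at order $1/r$ by
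\begin{equation}
h\equiv\bar m^i\bar m^jh^{\rm TT}_{ij}=h_+-ih_\times=\sum_{\ell\ge2,\,m}h_{\ell m}(t,r)\,{}_{-2}Y_{\ell m}(\bn)\,.
\end{equation}
A net change of $h$ across a burst is its tensor \textit{displacement memory}~\cite{ZP,Chr,BD}.

Zosso~\cite{Zosso}, following work with Heisenberg and Yunes~\cite{HYZ}, obtained this effect from Isaacson's back-reaction equation~\cite{Isa} in general relativity (GR) and in massless Horndeski theory. The result has since been compared with balance laws~\cite{MZ}, applied to mergers of hairy black holes~\cite{Gas}, and extended to slower and dispersive radiation~\cite{HXZ,Proca}. Faster radiation has remained a problem. In Einstein-\AE ther gravity, Heisenberg, Rosatello, Xu and Zosso~\cite{AE} found directions with an a priori unbounded build-up of memory whenever \ae ther waves outrun the tensor waves. They conjectured that the superluminal parameter space is excluded. Since cosmic rays disfavor subluminal modes~\cite{EMS}, this would leave very little of the theory.

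We settle the question of the build-up by solving the back-reaction equation without a far-zone expansion [Eq.~\eqref{eq:exact}]. This gives a bound at all times and distances [Eq.~\eqref{eq:global}], a memory formula valid for every speed [Eq.~\eqref{eq:main}], and a sharp bound on the signal [Eq.~\eqref{eq:sharp}]. As in~\cite{Zosso}, we work at leading order in the Isaacson expansion, treat the emitter as point-like, and leave aside the linear memory of matter and of the remnant.

\section{From Isaacson to an Exact Memory Formula}

\subsection{The Momentum Flux of Waves and its Back-Reaction}

We split all fields into a slowly varying background and small, rapidly varying waves, and assume the following.
\begin{enumerate}[I.)]
\item The action is local and diffeomorphism invariant. The asymptotic vacuum is flat, with constant scalars and with constant vectors that vanish or point along the time direction.
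\item Slowly varying tensor perturbations have the Lagrangian $\frac1{8\kappa}\big[(\dot h^{\rm TT}_{ij})^2-(\partial_kh^{\rm TT}_{ij})^2\big]$. This defines the effective coupling $\kappa$, equal to $8\pi G$ in GR, and sets the tensor speed to one.
\item Each radiated mode has a real dispersion relation $\omega(k)$ with group velocity $v=d\omega/dk>0$. Its frequency and wave number are both large compared to those of the background.
\end{enumerate}

The source of the background follows from the averaged Lagrangian method~\cite{MT,Whi}. A wave $\mathrm{Re}\,(a\,e^{ik_\mu x^\mu})$ with $k_0=-\omega$ has an averaged quadratic Lagrangian $\bar L=a^\dagger D(k_\mu)a$, where $D$ is Hermitian and $Da=0$ on shell. Its wave action density is $\mathcal J=\partial\bar L/\partial\omega$. Differentiating $Da=0$ along the dispersion surface gives $\partial\bar L/\partial k_\nu=-\mathcal JV^\nu$, with $V^\nu=(1,v^i)$.

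At leading order, $\bar L$ depends only on the local value of the background. Suppose this value is the pull-back of the vacuum under a linear map $x^\mu\to x^\mu+\epsilon^\mu{}_\nu x^\nu$. By covariance, $\bar L$ then changes through the Jacobian, through a linear transformation of $a$, and through $k_\nu\to k_\nu-\epsilon^\mu{}_\nu k_\mu$. The first two changes vanish because $Da=0$, so that
\begin{equation}\label{eq:dL}
\delta\bar L=\mathcal J\,k_\mu V^\nu\,\epsilon^\mu{}_\nu\,.
\end{equation}
By assumption I, a purely spatial map changes no background field other than the metric. Choosing $\epsilon^i{}_j=\frac12h^{\rm TT}_{ij}$ gives $\delta\bar L=\frac12\tau_{ij}h^{\rm TT}_{ij}$, with the momentum flux $\tau_{ij}=\mathcal Jk_iv_j$. Conservation of wave action along radial rays fixes its form, and the back-reaction equation reads
\begin{equation}\label{eq:back}
(\partial_t^2-\nabla^2)\,h^{\rm TT}_{ij}=2\kappa\,\tau^{\rm TT}_{ij}\,,\qquad
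\tau_{ij}=\frac{n_in_j}{r^2}\,\Pi(t-wr,\bn)\,,\qquad w\equiv\frac1v\,.
\end{equation}
Here $\Pi=(k/\omega)\,dE/du\,d\Omega$ is the radial momentum emitted per unit time and solid angle. We take $\Pi(u,\bn)=\sum\Pi_{\ell m}(u)Y_{\ell m}(\bn)$ to be smooth and to vanish outside $0\le u\le T$. Different modes and frequencies add linearly, so it suffices to treat one value of $w$.

The usual next step is to put $|\mathbf x-\mathbf x'|\simeq r-\bn\cdot\mathbf x'$ in the retarded integral. At retarded time $u=t-r$ this leads to $\int_0^\infty dr'\,\Pi\big(u-(w-\bn\cdot\bn')r',\bn'\big)$. For $w<1$ the integral has no cutoff on the \textit{Cherenkov cone} $\bn\cdot\bn'=w$. It then samples $r'\gtrsim r$, where the expansion is invalid.

\subsection{Memory at Finite Distance}\label{sec:exact}

We instead solve Eq.~\eqref{eq:back} in Fourier space, with $\mathbf k=k\bfe$. There the TT projection is the algebraic operator $\perp_{ijab}=\perp_{ia}\perp_{jb}-\frac12\perp_{ij}\perp_{ab}$, with $\perp_{ij}=\delta_{ij}-e_ie_j$. Writing $\mu=\bfe\cdot\bn'$ and $s=t-u'$, the source is
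\begin{equation}
\tilde\tau_{ij}=\frac1w\int_{-\infty}^tdu'\int d\Omega'\,n'_in'_j\,\Pi(u',\bn')\,e^{-iks\mu/w}\,.
\end{equation}
The solution that vanishes before the emission starts is
\begin{align}
\tilde h^{\rm TT}_{ij}&=\frac{2\kappa}{k^2}\int_{-\infty}^tdu'\int d\Omega'\perp_{ijab}n'_an'_b\,\Pi(u',\bn')\,\mathcal G\,,\\
\mathcal G&=\frac{e^{-iks\mu/w}-e^{-iks}}{2(w-\mu)}+\frac{e^{-iks\mu/w}-e^{iks}}{2(w+\mu)}\,.\label{eq:G}
\end{align}
Indeed, $(\partial_s^2+k^2)\mathcal G=k^2e^{-iks\mu/w}/w$, and $\mathcal G=\partial_s\mathcal G=0$ at $s=0$. Neither fraction has a pole.

To perform the angular integrals, let $N_\ell=\sqrt{(\ell-2)!/(\ell+2)!}$ and define on $[-1,1]$
\begin{equation}
p_\ell(\mu)=\tfrac14(1-\mu^2)^2P_\ell''(\mu)\,,\qquad
q_\ell(\nu)=\tfrac14(1+\nu)^2d^\ell_{22}+\tfrac14(1-\nu)^2d^\ell_{2,-2}\,,
\end{equation}
where $P_\ell$ is a Legendre polynomial and the Wigner functions $d^\ell$ are evaluated at the angle $\arccos\nu$. \textit{Both functions are set to zero outside $[-1,1]$.} Inside, they are polynomials of degree at most $\ell+2$ and parity $(-1)^\ell$. For example, $p_2=\frac34(1-\mu^2)^2$ and $q_2=\frac18(1+6\nu^2+\nu^4)$. Legendre's equation and the bound $|d^\ell|\le1$ give
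\begin{equation}\label{eq:pq}
p_\ell''=\frac{P_\ell}{4N_\ell^2}\,,\qquad N_\ell|p_\ell|=\tfrac14(1-\mu^2)|d^\ell_{20}|\le\tfrac14(1-\mu^2)\,,\qquad|q_\ell|\le q_\ell(1)=1\,.
\end{equation}
With the tensor harmonics $T^{\ell m}_{ij}={}_{-2}Y_{\ell m}\,m_im_j+{}_2Y_{\ell m}\,\bar m_i\bar m_j$, any continuous $f$ satisfies
\begin{align}
\int d\Omega'\,f(\bfe\cdot\bn')\perp_{ijab}n'_an'_b\,Y_{\ell m}(\bn')&=4\pi N_\ell\,T^{\ell m}_{ij}(\bfe)\int d\mu\,f\,p_\ell\,,\label{eq:FH1}\\
\int d\Omega_e\,f(\bfe\cdot\bn)\,\bar m^i(\bn)\bar m^j(\bn)\,T^{\ell m}_{ij}(\bfe)&=2\pi\,{}_{-2}Y_{\ell m}(\bn)\int d\nu\,f\,q_\ell\,,\label{eq:FH2}
\end{align}
and the first integral vanishes for $\ell\le1$.

For Eq.~\eqref{eq:FH1}, write $f=F''$ and start from the Funk-Hecke formula $\int d\Omega'F(\bfe\cdot\bn')Y_{\ell m}(\bn')=2\pi Y_{\ell m}(\bfe)\int FP_\ell$. The trace-free Hessian on the sphere of $\bfe$ maps $F$ to $f\perp_{ijab}n'_an'_b$ and $Y_{\ell m}$ to $T^{\ell m}_{ij}/2N_\ell$. Two integrations by parts give $\int FP_\ell=4N_\ell^2\int fp_\ell$. For Eq.~\eqref{eq:FH2}, rotational covariance makes the left-hand side a multiple of ${}_{-2}Y_{\ell m}$. The multiple is read off for $m=2$ at the north pole, using ${}_{\mp2}Y_{\ell2}\propto d^\ell_{2,\pm2}\,e^{2i\phi}$ and the fact that the products of $\bar\bmm(\bn)$ with $\bmm(\bfe)$ and $\bar\bmm(\bfe)$ are $\frac12(\nu\pm1)e^{-i\phi}$.

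The inverse Fourier transform now becomes
\begin{equation}
h_{\ell m}=\frac{2\kappa N_\ell}{\pi}\int_{-\infty}^tdu'\,\Pi_{\ell m}(u')\int_0^\infty dk\int d\nu\,q_\ell(\nu)\,e^{ikr\nu}\int d\mu\,p_\ell(\mu)\,\mathcal G\,.
\end{equation}
The reflection $(k,\mu,\nu)\to-(k,\mu,\nu)$ maps the second fraction of Eq.~\eqref{eq:G} to the first and preserves $p_\ell q_\ell$. The $k$ integral therefore extends over the real line, where it is the Fourier inversion of $q_\ell$.\footnote{To justify the exchange of integrals, insert $e^{-\varepsilon k^2}$. This smooths $h^{\rm TT}_{ij}$ with a Gaussian and replaces $q_\ell$ by a Gaussian average $q^\varepsilon$. For bounded $x>0$ one has $|q^\varepsilon(a)-q^\varepsilon(x)|\le C\min(1,|a-x|/|x-1|)$ uniformly in $\varepsilon$. The $\mu$ integral is then bounded by $C'(1+|\ln|x-1||)$, which is integrable in $u'$, and dominated convergence removes $\varepsilon$.} We arrive at the exact solution, valid for all $t$, all $r>0$ and all $w>0$:
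\begin{equation}\label{eq:exact}
\boxed{\;
\begin{aligned}
h_{\ell m}(t,r)&=\frac{2\kappa N_\ell}{r}\int_{-\infty}^tdu'\,\Pi_{\ell m}(u')\,K_\ell\Big(\frac{t-u'}{r},w\Big)\,,\\
K_\ell(x,w)&=\int_{-1}^1d\mu\,p_\ell(\mu)\,\frac{q_\ell(x\mu/w)-q_\ell(x)}{w-\mu}\,.
\end{aligned}\;}
\end{equation}
The numerator vanishes on the Cherenkov cone $\mu=w$, so $K_\ell$ is finite for every $x\ne1$.\footnote{In GR, finite-distance solutions were given by Caldwell~\cite{Cal}, who projects along the line of sight, and by Blas et al.~\cite{Blas} for null particles in harmonic gauge. Eq.~\eqref{eq:exact} uses the gauge-invariant projection, which is non-local. At order $1/r$ in the wave zone of GR the two projections differ by a time-independent term~\cite{AB}.}

\subsection{The Response to Radiation of Arbitrary Speed}

The size of the signal will be controlled by the coefficient
\begin{equation}\label{eq:Lambda}
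\Lambda_\ell(w)\equiv\int_{-1}^1\frac{p_\ell(\mu)\,d\mu}{w+i0-\mu}\equiv A_\ell(w)-i\pi p_\ell(w)=\tfrac12(1-w^2)^2\,Q_\ell''(w+i0)\,,
\end{equation}
where $A_\ell$ is the principal value and $Q_\ell(z)=\frac12\int P_\ell\,d\mu/(z-\mu)$ is the Legendre function of the second kind. The last equality holds because, off the cut, both sides have the second derivative $Q_\ell/2N_\ell^2$ and decay at infinity. We now show that for all $w>0$
\begin{equation}\label{eq:Lbound}
0<N_\ell\,|\Lambda_\ell(w)|\le N_\ell\,|\Lambda_\ell(0)|\le N_2\,|\Lambda_2(0)|=\frac{\sqrt6\,\pi}{16}\,.
\end{equation}

For $w\ge1$, Rodrigues' formula and $\ell-2$ integrations by parts give
\begin{equation}
\Lambda_\ell(w)=\frac{(\ell+2)!}{2^{\ell+2}\,\ell!}\int_{-1}^1\frac{(1-\mu^2)^\ell\,d\mu}{(w-\mu)^{\ell-1}}\,,
\end{equation}
which is positive and decreases from $\Lambda_\ell(1)=1$.

For $w<1$, the functions $P_\ell''$ and $\mathrm{Re}\,Q_\ell''$ are independent solutions of one regular second-order equation. They have no common zero, so $\Lambda_\ell\ne0$. For the upper bound we use Heine's integral~\cite{DLMF}, valid for $j=0,\dots,\ell$,
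\begin{equation}
(z^2-1)^{j/2}\,\frac{d^jQ_\ell}{dz^j}=\frac{(-1)^j\,\ell!}{(\ell-j)!}\int_0^\infty\frac{\cosh(j\eta)\,d\eta}{\big(z+\sqrt{z^2-1}\cosh\eta\big)^{\ell+1}}\,.
\end{equation}
Set $j=2$, $b=1-w^2$ and $y=\sqrt b\,\sinh\eta$. The bracket in the denominator has modulus $\sqrt{1+y^2}$, and hence
\begin{equation}
|\Lambda_\ell(w)|\le\frac{\ell(\ell-1)}2\int_0^\infty\frac{b+2y^2}{\sqrt{b+y^2}}\,\frac{dy}{(1+y^2)^{(\ell+1)/2}}\,.
\end{equation}
The integrand increases with $b$. At $b=1$ the bound is an equality, because the phase in Heine's integrand is then constant. Thus $|\Lambda_\ell(w)|\le|\Lambda_\ell(0)|$ for $w<1$. By continuity $1\le|\Lambda_\ell(0)|$, which covers $w\ge1$ as well. Finally, $Q_\ell''=-\ell(\ell+1)Q_\ell$ at the origin, so the case $j=0$ gives
\begin{equation}
N_\ell|\Lambda_\ell(0)|=\frac12\sqrt{\frac{\ell(\ell+1)}{(\ell-1)(\ell+2)}}\int_0^\infty\frac{d\eta}{\cosh^{\ell+1}\eta}\,.
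\end{equation}
Both factors decrease with $\ell$, which proves Eq.~\eqref{eq:Lbound}.

\subsection{Memory in the Wave Zone}\label{sec:wave}

Let $z=\max(x,w)$ and $\lambda(z)=\ln|(z+1)/(z-1)|$. The substitution $\nu=z\mu/w$ turns the kernel into
\begin{equation}\label{eq:split}
K_\ell=J-A_\ell(w)\,q_\ell(x)\,,\qquad J=\PV\int_{-1}^1\frac{g(\nu)\,d\nu}{z-\nu}\,,\qquad g(\nu)=p_\ell\Big(\frac{w\nu}z\Big)\,q_\ell\Big(\frac{x\nu}z\Big)\,,
\end{equation}
where $g$ is a polynomial on $[-1,1]$. Subtracting its value at $z_*=\min(z,1)$ shows that
\begin{equation}\label{eq:lip}
|J-g(z_*)\,\lambda(z)|\le2\max|g'|\,.
\end{equation}

We first bound the solution everywhere. Markov's inequality states that a polynomial $f$ of degree $d$ obeys $\max|f'|\le d^2\max|f|$ on $[-1,1]$. With Eq.~\eqref{eq:pq} it gives $2N_\ell\max|g'|\le(\ell+2)^2$. If $z=x$, the term $N_\ell|g(z_*)|\lambda(z)$ is at most $\frac14\lambda(x)$. If $z=w$, it is absent for $w\ge1$ and at most $\frac14(1-w^2)\lambda(w)\le\frac12$ for $w<1$. Since $N_\ell|A_\ell|<\frac12$, we obtain
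\begin{equation}
N_\ell|K_\ell(x,w)|\le\tfrac14\lambda(x)+(\ell+2)^2+1\,.
\end{equation}
Moreover $\lambda(x)\le\ln(1+2r/|u-u'|)$, whose integral over any $u'$ interval of length $T$ is at most $T[\ln(1+4r/T)+1]$. Therefore, at every time and distance and for every speed,
\begin{equation}\label{eq:global}
|h_{\ell m}(t,r)|\le\frac{2\kappa T}{r}\,\max_u|\Pi_{\ell m}|\,\Big[\frac14\ln\Big(1+\frac{4r}T\Big)+(\ell+3)^2\Big]\,.
\end{equation}
The $\Pi_{\ell m}$ decay faster than any power of $\ell$, so the multipole sum converges uniformly in angle. There is no direction of unbounded build-up.

The wave zone, $r\to\infty$ at fixed $u$, corresponds to $x\to1$. There, with $\Theta$ the step function,
\begin{equation}\label{eq:near}
K_\ell=A_\ell(w)\,\Theta(x-1)-p_\ell(w)\ln|x-1|+C_\ell(w)+O\big(|x-1|\ln|x-1|\big)\,,
\end{equation}
for a constant $C_\ell(w)$. The step comes from the jump of $q_\ell(x)$ in Eq.~\eqref{eq:split}, so it remains to expand $J$.

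For $w\ge1$ we have $p_\ell(w)=0$ and $J=\int_{-1}^1dy\,q_\ell(xy)\,p_\ell(wy)/(1-y)$. The last ratio is bounded by $1/2N_\ell$, and $q_\ell$ has bounded variation. Hence $J$ is Lipschitz near $x=1$, uniformly in $w$. For $w<1$ and $x$ close to one we have $z=x$. Writing $g(\nu)=p_\ell(w/x)+(1-\nu)f(\nu)$ gives
\begin{equation}
J=p_\ell(w/x)\,\lambda(x)+\int_{-1}^1f\,d\nu-(x-1)\,\PV\int_{-1}^1\frac{f\,d\nu}{x-\nu}\,.
\end{equation}
The polynomial $f$ depends smoothly on $x$, and the last integral is $O(\ln|x-1|)$ by the estimate~\eqref{eq:lip}. This proves Eq.~\eqref{eq:near}. By Markov's inequality, all constants grow at most polynomially in $\ell$.

Inserting this expansion in Eq.~\eqref{eq:exact} yields, uniformly for bounded $u$,
\begin{equation}\label{eq:wave}
h_{\ell m}=\frac{2\kappa N_\ell}r\int du'\,\Pi_{\ell m}(u')\Big[A_\ell(w)\,\Theta(u-u')+p_\ell(w)\ln\frac r{|u-u'|}+C_\ell(w)\Big]+O\Big(\frac{\ln r}{r^2}\Big)\,.
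\end{equation}
For $w<1$ the product $rh$ generically has no limit, which explains why a far-zone calculation diverges. However, the term that grows like $\ln r$ does not depend on $u$ and exerts no tidal force at this order. Since Eq.~\eqref{eq:exact} is a convolution in time, derivatives of $h$ follow by applying Eq.~\eqref{eq:wave} to derivatives of $\Pi$. Their time integrals vanish, so $\ln r$ and $C_\ell$ drop out. Summing the multipoles with Eq.~\eqref{eq:FH1}, we obtain the memory formula for radiation of any speed:
\begin{equation}\label{eq:main}
\boxed{\;
\lim_{r\to\infty}r\,\dot h=\frac\kappa{2\pi}\int d\Omega'\,(\bar\bmm\cdot\bn')^2\left[\mathrm P\,\frac{\Pi(u,\bn')}{w-\bn\cdot\bn'}-\delta(w-\bn\cdot\bn')\,\PV\int du'\,\frac{\Pi(u',\bn')}{u-u'}\right]\,.\;}
\end{equation}
For $w\ge1$ the second term vanishes, and $w=1$ gives the known formula~\cite{Zosso,HYZ}.

The first term builds up the memory step. The second is Cherenkov radiation of the outgoing energy, and it is sourced only by the flux through the ring $\bn\cdot\bn'=w$. It is already present for $u<0$, where it forms a \textit{precursor} with $\dot h\propto1/|u|$ at early times. This is causal, because the fast radiation has overtaken the tensor cone. Its logarithm in Eq.~\eqref{eq:wave} is even in $u-u'$ and cancels in $h(U)-h(-U)$ for $T\ll U\ll r$. The offset across such a symmetric window is finite:
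\begin{equation}\label{eq:offset}
\Delta h=\frac\kappa{2\pi r}\int du'\;\PV\int d\Omega'\,\frac{(\bar\bmm\cdot\bn')^2}{w-\bn\cdot\bn'}\,\Pi(u',\bn')\,.
\end{equation}

In the frequency domain, Eq.~\eqref{eq:main} multiplies $\Pi_{\ell m}$ by $2\kappa N_\ell\Lambda_\ell(w)$ at positive frequencies and by the complex conjugate at negative ones. Plancherel's theorem and Eq.~\eqref{eq:Lbound} then give
\begin{equation}\label{eq:sharp}
\int du\,d\Omega\,\Big|\lim_{r\to\infty}r\,\dot h\Big|^2\le\frac{3\pi^2}{32}\,\kappa^2\int du\,d\Omega\;\Pi_{\ell\ge2}^2\,,
\end{equation}
where $\Pi_{\ell\ge2}$ is the flux without its monopole and dipole. The constant is optimal, as it is approached by a quadrupolar flux for $w\to0$.

Since $\Lambda_\ell$ never vanishes, we also obtain a precise form of the inevitability of memory stressed in~\cite{Zosso}. Radiation of a given speed produces no signal $\dot h$ at order $1/r$ if and only if $\Pi_{\ell\ge2}$ vanishes at all times.

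\section{Gravitational Memory Beyond Massless Horndeski Theory}

\subsection{Horndeski Theory with a Mass}

Consider Horndeski theory~\cite{Hor} in the notation of~\cite{Zosso}, around a vacuum with $\bar G_2=\bar G_{2,\Phi}=0$. Then $\kappa=8\pi G/\bar G_4$, and the scalar dof $\varphi$ has the Lagrangian $-\frac{\rho^2}{4\kappa}[(\partial\varphi)^2+M^2\varphi^2]$, with
\begin{equation}
\rho^2=3\,\frac{\bar G_{4,\Phi}^2}{\bar G_4^2}+\frac{\bar G_{2,X}-2\bar G_{3,\Phi}}{\bar G_4}\,,\qquad M^2=-\frac{\bar G_{2,\Phi\Phi}}{\rho^2\,\bar G_4}\,.
\end{equation}
A scalar wave of frequency $\omega$ has $k/\omega=v=\sqrt{1-M^2/\omega^2}$. Integrating Eq.~\eqref{eq:exact} over the emitted spectrum gives the tensor memory at any distance. The error in Eq.~\eqref{eq:wave} is uniform for $w\ge1$, so the wave-zone limit commutes with this integral. With $E_T$ and $E_\varphi$ the energies emitted in tensor and scalar waves,
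\begin{equation}
\lim_{r\to\infty}r\,\dot h=\frac\kappa{2\pi}\int d\Omega'\,(\bar\bmm\cdot\bn')^2\left[\frac{dE_T/du\,d\Omega'}{1-\bn\cdot\bn'}+\int_M^\infty d\omega\,\frac{v^2\,dE_\varphi/du\,d\Omega'd\omega}{1-v\,\bn\cdot\bn'}\right]\,.
\end{equation}
This limit has the kernel known for massive particles and Proca waves~\cite{BT,HXZ,Proca}. For $M=0$ one has $dE_\varphi/du\,d\Omega=r^2\rho^2\langle\dot\varphi^2\rangle/2\kappa$, and the Horndeski formula of~\cite{Zosso} is recovered.

\subsection{Tensor Memory in Einstein-\AE ther Gravity}

Einstein-\AE ther gravity has a unit timelike vector field and four couplings $c_1,\dots,c_4$. Its tensor, vector and scalar waves are non-dispersive, with speeds $c_T$, $c_V$ and $c_S$~\cite{JM}. In our units $c_T=1$, so the \ae ther waves have $w=1/c_V$ or $w=1/c_S$, and $\Pi=w\,dE/du\,d\Omega$. The superluminal case is $w<1$.

As an example, take a flux $dE/du\,d\Omega=\dot E(u)\,[1+\beta P_2(\cos\theta)]/4\pi$. A rotating scalar dipole has $\beta=-1$ and a rotating vector dipole has $\beta=\frac12$. For $w<1$, Eq.~\eqref{eq:main} gives $\dot h_\times=0$ and
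\begin{align}
\dot h_+&=\frac{\kappa\beta w\sin^2\theta}{16\pi r}\left[A_2(w)\,\dot E(u)-\frac34(1-w^2)^2\,\PV\int du'\,\frac{\dot E(u')}{u-u'}\right]\,,\\
A_2(w)&=\frac52w-\frac32w^3+\frac34(1-w^2)^2\ln\frac{1+w}{1-w}\,.
\end{align}
At each frequency this signal differs in modulus from the luminal one with the same energy flux by the factor $w|\Lambda_2(w)|\le3\pi w/4$. Superluminal propagation therefore enhances it by less than a factor of $2.4$, and high speeds suppress it. Even the logarithm in Eq.~\eqref{eq:global} is only about $45$ for $r=1\,$Gpc and $T=10\,$ms.

Within the Isaacson framework in which it was raised, the divergence of~\cite{AE} thus gives no reason to exclude superluminal \ae ther waves. What distinguishes them is the precursor. We make no claim for modes so fast that their wavelength is comparable to the scale of the memory signal, since these violate assumption III.

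\subsection{Scalar Memory in Einstein-\AE ther Gravity}

The method also reaches the scalar polarization, whose memory has been analyzed in the linearized theory~\cite{Hou}. We set $c_1+c_3=0$, as observations require to high accuracy~\cite{OMW}. The vector wave then does not appear in the metric~\cite{JM}, so the scalar sector is the only other one to consider. We write $c_{14}=c_1+c_4$ and assume $c_2>0$ and $0<c_{14}<2$.

Choose a gauge with lapse $1+\chi$, shift $\partial_iB$ and spatial metric $e^{2\zeta}\delta_{ij}$, in which the \ae ther is normal to the time slices. The breathing polarization is then $h_b=2\zeta$. Locally this background is a linear image of the vacuum, with $\epsilon^0{}_0=\chi$, $\epsilon^i{}_0=\partial_iB$ and $\epsilon^i{}_j=\zeta\delta_{ij}$. Adding Eq.~\eqref{eq:dL} to the quadratic scalar Lagrangian~\cite{BPS} gives
\begin{equation}
L=\frac1{2\kappa}\Big[-6\dot\zeta^2+4\dot\zeta\nabla^2B-c_2\mathcal K^2+2(\nabla\zeta)^2+4\nabla\chi\cdot\nabla\zeta+c_{14}(\nabla\chi)^2\Big]-\varrho\chi+\mathbf j\cdot\nabla B+\tau_{ii}\zeta\,,
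\end{equation}
with $\mathcal K=3\dot\zeta-\nabla^2B$, $\varrho=\mathcal J\omega$ and $\mathbf j=\mathcal J\mathbf k$. Variation with respect to $\chi$, $B$ and $\zeta$ yields
\begin{equation}
\begin{gathered}
\nabla^2(2\zeta+c_{14}\chi)=-\kappa\varrho\,,\qquad\nabla^2(2\dot\zeta+c_2\mathcal K)=\kappa\nabla\cdot\mathbf j\,,\\
(2+3c_2)\dot{\mathcal K}-2\nabla^2(\zeta+\chi)=-\kappa\tau_{ii}\,.
\end{gathered}
\end{equation}
Non-dispersive waves have $\varrho=\tau_{ii}$ and $\partial_tj_i=-\partial_j\tau_{ij}$, up to a point source at the origin. That source and the changes of the remnant's energy and momentum affect $\ell\le1$, which we do not compute. For $\ell\ge2$, eliminating $\chi$ and $\mathcal K$ gives
\begin{equation}
\big(c_S^{-2}\partial_t^2-\nabla^2\big)\zeta=\frac\kappa2\Big[\gamma\,\tau_{ii}-c_S^{-2}\,\nabla^{-2}\partial_i\partial_j\tau_{ij}\Big]\,,\qquad
c_S^2=\frac{c_2(2-c_{14})}{c_{14}(2+3c_2)}\,,\qquad\gamma=\frac{2+c_{14}}{2-c_{14}}\,.
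\end{equation}

In Fourier space the bracket weights each ray by the even function $\sigma(\mu)=\gamma-\mu^2/c_S^2$. After rescaling time by $c_S$, the calculation of Sec.~\ref{sec:exact} applies with the ordinary Funk-Hecke formula in place of Eqs.~\eqref{eq:FH1} and~\eqref{eq:FH2}. The coefficients of $h_b$ in the harmonics $Y_{\ell m}$ are
\begin{equation}
h_{b,\ell m}=\frac{\kappa c_S}{2r}\int_{-\infty}^tdu'\,\Pi_{\ell m}(u')\,K^S_\ell\Big(\frac{c_S(t-u')}r,\xi\Big)\,,\qquad\xi=c_Sw\,.
\end{equation}
Here $K^S_\ell$ is the kernel of Eq.~\eqref{eq:exact} with $p_\ell\to\sigma P_\ell$ and $q_\ell\to P_\ell$, again set to zero outside $[-1,1]$. The relevant retarded time is now $u=t-r/c_S$, and there are two cases.

For $\xi\ne1$, the expansion~\eqref{eq:near} still holds. Its proof is unchanged for $\xi<1$, and for $\xi>1$ the term $J$ is a polynomial in $x$ near $x=1$. As $[\sigma(\mu)-\sigma(\xi)]/(\xi-\mu)$ is linear in $\mu$ and hence orthogonal to $P_\ell$, the coefficient $\Lambda_\ell$ is replaced by $2\sigma(\xi)Q_\ell(\xi+i0)$. The signal is finite, with the offset
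\begin{equation}
\Delta h_{b,\ell m}=\frac{\kappa c_S}r\,(\gamma-w^2)\,\mathrm{Re}\,Q_\ell(c_Sw+i0)\int du'\,\Pi_{\ell m}(u')\,.
\end{equation}
In particular, ordinary tensor waves ($w=1$) source a breathing memory proportional to $\gamma-1=2c_{14}/(2-c_{14})$.

The case $\xi=1$ describes the scalar waves sourcing their own memory. For $x<1$ the kernel is bounded, because $P_\ell$ is Lipschitz. For $x>1$ the estimate~\eqref{eq:lip} gives $K^S_\ell=-\sigma(1)\ln(x-1)+O(1)$. With $E_S$ the energy emitted in scalar waves, it follows that
\begin{equation}
h_{b,\ell m}=\frac\kappa{2r}\,\Big(\gamma-\frac1{c_S^2}\Big)\ln\frac r{c_ST}\int_{-\infty}^udu'\,\Big(\frac{dE_S}{du'd\Omega}\Big)_{\ell m}+O\Big(\frac1r\Big)\,.
\end{equation}
The prefactor is positive for all $c_S\ge1$. Unlike the logarithm of the tensor sector, this one multiplies a step in $u$ and is observable. It comes from rays that travel toward the observer together with the signal they source, as for wave equations that satisfy only a weak null condition~\cite{LR}, and it does not rely on superluminal propagation. We have not resummed it beyond leading order in the wave amplitude. At that order, the scalar waves of Einstein-\AE ther gravity leave a breathing memory that is enhanced by $\ln r$ and whose multipoles $\ell\ge2$ are proportional to those of the emitted scalar energy.

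\end{document}
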